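\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\Lq}[1]{\big(\E\, #1^q\big)^{1/q}}

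\begin{document}
\title{Robust PCA Up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cand\`es, Li, Ma and Wright~\cite{CLMW11} showed that a convex program recovers a $\mu$-incoherent $n\times n$ matrix of rank $r\lesssim n/(\mu\log^2 n)$ after a small constant fraction of its entries is corrupted, provided that the positions of the errors are random and their signs are fixed in advance.

We determine the guarantee of this program up to an absolute constant. Let each entry of $L=U\Sigma V^T$ be observed with probability $p$. Let each observed entry be handed, with probability $\rho<1/2$, to an adversary who sees the whole instance and may overwrite that entry with any value. We prove that recovery is exact with high probability once
\[
p(1-2\rho)^2\ \ge\ C\Big(\frac{\mu r\log n}{n}+\rho n\|UV^T\|_\infty^2\Big).
\]
In the worst case, the first term is necessary for every estimator (unless $p(1-2\rho)^2$ is close to $1$), and the second is necessary for the program under every choice of its parameter. In the setting of~\cite{CLMW11} this gives the optimal rank $n/(\mu\log n)$ for every constant $\rho<1/2$, with no assumption on the signs. Our proof follows the strategy that Hsieh, Kothari, Potechin and Xu~\cite{HKPX23} developed for ellipsoid fitting. We write a certificate as a Neumann-type series of correlated random matrices and bound each term at a constant cost per step.
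\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

How large can the rank of a matrix be if we want to recover it exactly, in polynomial time, after many of its entries have been erased and many of the rest overwritten? This is the problem of \emph{robust principal component analysis}.

Let $L=U\Sigma V^T\in\R^{n\times n}$ be a compact singular value decomposition of a matrix of rank $r\ge1$. Two parameters measure how spread out $L$ is:
\[
\tau:=\max_{i\in[n]}\max\{\|U^Te_i\|_2^2,\|V^Te_i\|_2^2\}=\frac{\mu r}{n},
\qquad
\nu:=\|UV^T\|_\infty .
\]
Here $\|\cdot\|_\infty$ is the largest absolute value of an entry, and the first identity defines the coherence $\mu$. We always have $\tau\ge 1/n$ and $\sqrt{\tau/n}\le\nu\le\tau$. Much of the literature assumes \emph{joint incoherence}, which is the bound $\nu^2\le\mu r/n^2$.\footnote{One usually takes $\mu$ to be any number that satisfies both this bound and $\tau\le\mu r/n$. Corollary~\ref{cor:main} holds with that convention too.}

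Each position is placed in the observed set $\Omega$ independently with probability $p$. Each position of $\Omega$ is placed in the exposed set $\Gamma$ independently with probability $\rho$. We see $\Omega$ and the entries of $D=L+S$ on $\Omega$, where $S$ is an unknown matrix supported on $\Gamma$. \emph{Principal component pursuit}~\cite{CSPW11,CLMW11} estimates $L$ by solving
\begin{equation}\label{eq:pcp}
\min_{X\in\R^{n\times n}}\ f(X):=\|X\|_*+\lambda\sum_{a\in\Omega}|D[a]-X[a]|,
\end{equation}
where $\|\cdot\|_*$ is the nuclear norm.

In 2011, Cand\`es, Li, Ma and Wright~\cite{CLMW11} proved that \eqref{eq:pcp} returns $L$ under joint incoherence when $p$ is a constant, $\rho$ is a small constant and $r\lesssim n/(\mu\log^2n)$. Later work allowed small $p$~\cite{CJSC13,Li13}, and $\rho$ close to $1$ for errors with random signs~\cite{GWL10}. All of these results lose at least two logarithms. They also need the signs of $S$ to be random, or fixed before $\Gamma$ is drawn. The deterministic theory~\cite{CSPW11,HKZ11} allows arbitrary errors, but only in an $O(1/(\mu r))$ fraction of each row and column. This leaves a basic question.

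\begin{question}\label{q}
For which $p,\rho,\tau,\nu$ does principal component pursuit recover $L$? Does the answer change if the errors are chosen after $\Omega$ and $\Gamma$ are known?
\end{question}

We answer Question~\ref{q} up to a constant factor. Logarithms are natural and $n\ge2$.

\begin{theorem}[Main result]\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $\gamma>0$ be as specified below, suppose that
\begin{equation}\label{eq:cond}
p\gamma^2\ \ge\ C\,(\tau\log n+\rho n\nu^2),
\end{equation}
and set $\lambda=c/\sqrt{np\rho+\log n}$.
\begin{enumerate}
\item[(a)] \emph{(Adversarial values.)} Let $\rho<1/2$ and $\gamma=1-2\rho$. With probability at least $1-n^{-10}$, simultaneously for every $S$ supported on $\Gamma$, the matrix $L$ is the unique minimizer of \eqref{eq:pcp}.
\item[(b)] \emph{(Random signs.)} Let $\rho<1$ and $\gamma=1-\rho$, and give the positions of $\Gamma$ independent uniform signs. With probability at least $1-n^{-10}$, the same conclusion holds for every $S$ supported on $\Gamma$ that has these signs.
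\end{enumerate}
\end{theorem}

Under joint incoherence $\rho n\nu^2\le\tau$, so the first term of \eqref{eq:cond} dominates.

\begin{corollary}\label{cor:main}
Under joint incoherence, $O(\mu rn\log n/(1-2\rho)^2)$ observed entries suffice against adversarial values. In particular, if $p=1$ and $\rho<1/2$ is any constant, then \eqref{eq:pcp} recovers matrices of rank up to $\Omega(n/(\mu\log n))$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} also covers $n_1\times n_2$ matrices, with $n=\max\{n_1,n_2\}$. Pad $L$ and $S$ with zeros. This changes neither $\tau$ nor $\nu$, and it preserves the objective value of every padded $X$.
\end{remark}

Neither term of \eqref{eq:cond} can be improved in part (a), even against an adversary whose signs are fixed in advance.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\rho<1/2$ and $\gamma=1-2\rho$.
\begin{enumerate}
\item[(a)] Let $n$ be a power of two, and let $r,b$ be positive integers with $rb\le n/2$. There is a finite family of rank-$r$ matrices with $\tau=1/b$ and $\nu^2=2\tau/n$ for which the following holds. Let $L$ be a uniformly random member, and let $S=-2L$ on $\Gamma$. If $(1-p\gamma^2)^b\ge n^{-1/4}$, then every estimator outputs $L$ with probability at most $e^{-\sqrt n/8}$. This hypothesis holds whenever $p\gamma^2\le\min\{\frac12,\frac18\tau\log n\}$.
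\item[(b)] For all integers $1\le b\le b'\le n$ there is a matrix $L$ with $\tau=1/b$ and $\nu=1/\sqrt{bb'}$ for which the following holds. Let $S=-1$ on $\Gamma$. If $10\tau\le p\gamma^2\le\frac18\rho n\nu^2$, then with probability at least $0.98$ there is no $\lambda\ge0$ for which $L$ minimizes \eqref{eq:pcp}.
\end{enumerate}
\end{theorem}

The matrices in part (b) realize every possible pair $(\tau,\nu)$ up to constant factors. For $p=1$ and constant $\rho>0$, part (a) shows that the rank in Corollary~\ref{cor:main} is optimal for every algorithm. Both parts are worst-case statements, and particular matrices may be easier. We have not tried to optimize constants. Table~\ref{tab} compares our result with earlier ones.

\paragraph{Recent work on matrix completion}
The case $\rho=0$ is matrix completion. There, a long line of work~\cite{CR09,CT10,Gro11,Che15,DC20} reached $O(\mu r\log(2\mu r)\,n\log n)$ entries. The optimal bound $O(\mu rn\log n)$ was obtained very recently by Hariri~\cite{Har26} and by Yan et al.~\cite{YCT26}. The case $\rho=0$ of Theorem~\ref{thm:main} is their result, and we claim no novelty for it. We do not use their theorems, although Section~\ref{sec:machinery} may overlap with their work in technique. Our contribution is the case $\rho>0$.

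\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
\textbf{Work} & \textbf{Sampling and rank} & \textbf{Rate $\rho$} & \textbf{Errors}\\
\hline\hline
\cite{CLMW11} & $p=\Theta(1)$, $\ \mu r\lesssim n/\log^2n$ & small constant & fixed signs\\
\cite{GWL10} & $p=1$, $\ \mu r\lesssim_\rho n/\log^2n$ & constant $<1$ & random signs\\
\cite{CJSC13} & $np\gtrsim\mu r\operatorname{polylog}n$ & constant & fixed or random signs\\
\cite{Li13} & $np\gtrsim\mu r\log^2n$ & small constant & fixed signs\\
\cite{HKZ11}$^*$ & $p=1$ & $O(1/(\mu r))$ & arbitrary\\
\cite{Har26,YCT26}$^*$ & $np\gtrsim\mu r\log n$ & $0$ & none\\
\hline
\textbf{this paper} & $np(1-2\rho)^2\gtrsim\mu r\log n$ & any $\rho<1/2$ & arbitrary\\
\textbf{this paper} & $np(1-\rho)^2\gtrsim\mu r\log n$ & any $\rho<1$ & random signs\\
\hline
\end{tabular}
\caption{Guarantees for exact recovery, stated under joint incoherence. The rows marked $*$ do not need that assumption, and Theorem~\ref{thm:main} replaces it with the second term of \eqref{eq:cond}.}
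\label{tab}
\end{table}

\subsection{Technical overview}

Consider part (a) of Theorem~\ref{thm:main}. When we move from $L$ to $L+H$, an honest observation $a$ raises the $\ell_1$ term of \eqref{eq:pcp} by $\lambda|H[a]|$. An exposed observation lowers it by at most the same amount, whatever the adversary wrote there. We balance the exposed positions against an equal density of honest ones, which produces a sum with symmetric random signs $s[a]$. A \emph{spare} set $\Lambda$ of honest positions, of density $\theta=p\gamma/2$, is left over. We then have two goals:
\begin{enumerate}
\item Show that a fixed linear form $\ip{Z,H}$ is dominated by what $H$ pays on $\Lambda$ and in nuclear norm. We need this for $Z=UV^T$ and for the projection of $\lambda s$ to the tangent space at $L$.
\item Pass from the linear form $\sum_as[a]H[a]$ to the nonlinear form $\sum_as[a]|H[a]|$.
\end{enumerate}
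The second goal follows from the contraction principle for Rademacher processes, which deals with all choices of the adversary at once. Most of our work concerns the first.

For the first goal we need a \emph{certificate}: a matrix $Y$ supported on $\Lambda$ that agrees with $Z$ on the tangent space and has small spectral norm off it. Since the observations enter \eqref{eq:pcp} through an $\ell_1$ penalty, $Y$ must also have small entries. The least-squares choice of $Y$ expands into a Neumann series, whose $k$-th term is a sum over walks of length $k$ on the positions of the matrix.

\paragraph{The need for tight norm bounds}
We must keep $\Theta(\log n)$ terms of this series. The hypothesis $\theta\gtrsim\tau\log n$ only allows each step of a walk to contract by a constant. So the analysis cannot lose a factor of $\log n$, or even of $k$, at each step. Ellipsoid fitting poses the same difficulty, and Hsieh, Kothari, Potechin and Xu~\cite{HKPX23} overcame it by a local analysis. They bound a high moment of a long product by a product of \emph{block values}, one for each step. Each block value is a small constant, and the dimension is paid for only once. We take this plan from their work.

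\paragraph{Obtaining constant block values}
The block values of~\cite{HKPX23} come from counting walks. Our steps carry signed weights that depend on $U$ and $V$, and counting would destroy their cancellations. We instead change the series: a walk is charged once for each position it visits, however often it returns there. The modified series still telescopes. Moreover, for every $k$, its $k$-th term is a conditional expectation of a product of $k$ \emph{independent} steps, each with sampling rate at least $\theta/k$.

In the $q$-th moment, one such step has block value $O(\sqrt{qk\tau/\theta})$. We take $q=\Theta(\log n/k)$, so that this value does not depend on $k$. The dimension then costs $n^{O(1)/q}=e^{O(k)}$, which is another constant per step.

\subsection{Comparison to prior works}

The analyses in~\cite{CLMW11,GWL10,CJSC13,Li13} build their certificates by the golfing scheme of Gross~\cite{Gro11}. That scheme splits the sample into about $\log n$ batches and needs each batch to succeed with high probability, which accounts for the second logarithm. Our certificate is the average of the golfing certificate over all splittings. This lets us use a different splitting for each term. Bounding a symmetric statistic through an average over splittings goes back to Hoeffding~\cite{Hoe63}.

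Several other ingredients are borrowed. Cand\`es and Recht~\cite{CR09} and Cand\`es and Tao~\cite{CT10} expanded the least-squares certificate in a Neumann series, and the latter chose the order of the moment according to the length of the term. Tracking row norms together with entries is due to Chen~\cite{Che15}. Balancing corrupted entries against honest ones is a form of the derandomization in~\cite{CLMW11}. Removing absolute values by contraction is the classical first step in sampling for $\ell_1$ subspace embeddings~\cite{Tal90,CP15}. Part (a) of Theorem~\ref{thm:lower} is a noisy version of the coupon-collector bound of~\cite{CT10}.

\begin{remark}[Other algorithms]
Our lower bound for the term $\rho n\nu^2$ concerns only the program \eqref{eq:pcp}. For constant $p$ and $\rho$, Chen~\cite{Che15} gave evidence, by a reduction from planted clique, that no polynomial-time algorithm can dispense with a condition on $\nu$.
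\end{remark}

\section{Proof of main result}\label{sec:proof}

In this section we define the certificate, state the norm bounds that it satisfies (Lemma~\ref{lem:terms}), and deduce Theorem~\ref{thm:main}. The norm bounds are proved in Section~\ref{sec:machinery}.

\paragraph{Notation}
The letters $a,a',a_1,\dots$ denote positions in $[n]^2$, and $e_a$ is the corresponding matrix unit. For a matrix $Z$, we write $\|Z\|_q$ for its entrywise $\ell_q$ norm, $\|Z\|_F=\|Z\|_2$, and $\|Z\|_{1,\Lambda}=\sum_{a\in\Lambda}|Z[a]|$. Let $\|Z\|_{\rc}$ be the largest Euclidean norm of a row or column of $Z$, and put
\[
\mass(Z):=\max\{\|Z\|_{\rc},\ \|Z\|_\infty/\sqrt\tau\}.
\]
Let $P_U=UU^T$ and $P_V=VV^T$. The orthogonal projections onto the tangent space at $L$ and onto its complement are
\[
\cP Z=P_UZ(I-P_V)+ZP_V,\qquad \cP^\perp Z=(I-P_U)Z(I-P_V).
\]
The numbers $C_1,C_2,\dots$ are absolute constants. Since $\tau\ge1/n$, any hypothesis of the form $\tau\log n\le1/C_1$ with $C_1$ large forces $n$ to be large. We use this without comment.

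\subsection{Candidate construction}

Our walks move from $a$ to $a'$ with weight $\kappa_{aa'}:=\ip{e_a,\cP e_{a'}}$. Incoherence enters through the following bounds.

\begin{fact}[Step weights]\label{fact:kappa}
\leavevmode
\begin{enumerate}
\item The matrix $\kappa$ is symmetric, $\sum_{a'}\kappa_{aa'}^2=\|\cP e_a\|_F^2\le2\tau$, and $|\kappa_{aa'}|\le2\tau$.
\item If $a$ lies in row $i'$, then row $i$ of $\cP e_a$ has squared norm at most $A_{ii'}:=P_U[i,i']^2+\tau\one[i=i']$. The matrix $A$ is symmetric and has row sums at most $2\tau$. The same holds for columns, with $P_V$ in place of $P_U$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $a=(i',j')$. Then $\|\cP e_a\|_F^2=\kappa_{aa}\le P_U[i',i']+P_V[j',j']\le2\tau$, and Cauchy--Schwarz bounds $|\kappa_{aa'}|$. Row $i$ of $\cP e_a$ is the sum of the orthogonal vectors $P_U[i,i']\,e_{j'}^T(I-P_V)$ and $\one[i=i']\,e_{j'}^TP_V$. Finally, $\sum_{i'}P_U[i,i']^2=P_U[i,i]\le\tau$.
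\end{proof}

Let $\theta\in(0,1/2]$. Let $\delta=(\delta_a)$ be independent Bernoulli variables of mean $\theta$, and set
\[
\Lambda:=\{a:\delta_a=1\},\qquad \zeta_a:=1-\delta_a/\theta .
\]

\begin{definition}[Candidate certificate]\label{def:cert}
Fix $Z\in\R^{n\times n}$ and let $K=\lfloor10\log n\rfloor$. For $1\le k\le K$, define
\[
W_k:=\sum_{a_1,\dots,a_k}\Big(\prod_{a\in\{a_1,\dots,a_k\}}\zeta_a\Big)\,Z[a_1]\,\kappa_{a_1a_2}\cdots\kappa_{a_{k-1}a_k}\;e_{a_k}.
\]
The sum is over all sequences of positions, and the product is over the \emph{set} of positions visited. Let
\[
Z_0:=Z,\qquad Z_k:=\cP W_k,\qquad Y_k:=Z_{k-1}-W_k,\qquad Y:=\sum_{k=1}^KY_k .
\]
\end{definition}

If the product were taken with multiplicity, the $W_k$ would be the terms of the usual Neumann series. The change preserves the two properties that make $Y$ a certificate.

\begin{observation}\label{obs:cert}
We have $Z=Y+\sum_{k=1}^K\cP^\perp W_k+Z_K$. Moreover,
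\begin{equation}\label{eq:entry}
Y_k[a]=\frac{\delta_a}{\theta}\;\E\big[Z_{k-1}[a]\ \big|\ (\delta_{a'})_{a'\ne a}\big].
\end{equation}
In particular, $Y$ is supported on $\Lambda$.
\end{observation}
\begin{proof}
Summing $Y_k=Z_{k-1}-Z_k-\cP^\perp W_k$ over $k$ gives the first identity. For $k=1$, \eqref{eq:entry} reads $Y_1[a]=(1-\zeta_a)Z[a]$, which is immediate.

For $k\ge2$, both $Z_{k-1}[a]$ and $W_k[a]$ are sums over $(a_1,\dots,a_{k-1})$ with the coefficient $Z[a_1]\kappa_{a_1a_2}\cdots\kappa_{a_{k-1}a}$. The only difference is that $W_k[a]$ adds $a$ to the visited set. Thus the sequences that contain $a$ cancel in $Y_k[a]$, and the others acquire the factor $1-\zeta_a=\delta_a/\theta$. Since $\E\zeta_a=0$, averaging $Z_{k-1}[a]$ over $\delta_a$ removes exactly the sequences that contain $a$.
\end{proof}

\subsection{Bounding a linear form}

The next lemma is the core of the paper. Its proof is deferred to Section~\ref{sec:wrap}.

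\begin{lemma}[The terms decay geometrically]\label{lem:terms}
There are constants $C_1,C_2$ such that the following holds whenever $\theta\ge C_1\tau\log n$. For each fixed $Z$, with probability at least $1-n^{-19}$, every $1\le k\le K$ satisfies
\begin{enumerate}
\item $\|Z_k\|_\infty\le2^{-k}\|Z\|_\infty$,
\item $\|Y_k\|_\infty\le C_2\,2^{-k}\|Z\|_\infty/\theta$,
\item $\|W_k\|_{\op}\le C_2\,2^{-k}\mass(Z)/\sqrt\theta$.
\end{enumerate}
\end{lemma}

A crude estimate handles the truncation error. It is proved in Appendix~\ref{sec:deferred}, and we take $C_1\ge400$.

\begin{claim}\label{claim:inj}
Let $\theta\ge400\,\tau\log n$. There is an event $\cG$, depending only on $\delta$ and of probability at least $1-n^{-20}$, on which every $H$ satisfies
\[
\|H\|_1\le n^{3/2}\big(\|H\|_{1,\Lambda}+\|\cP^\perp H\|_*\big).
\]
\end{claim}

\begin{lemma}[Linear forms are dominated]\label{lem:linear}
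Let $\theta\ge C_1\tau\log n$ and $C_3=C_2+1$. For each fixed $Z$, with probability at least $1-n^{-18}$, every $H$ satisfies
\[
|\ip{Z,H}|\le C_3\Big(\frac{\|Z\|_\infty}{\theta}\|H\|_{1,\Lambda}+\frac{\mass(Z)}{\sqrt\theta}\|\cP^\perp H\|_*\Big).
\]
\end{lemma}
\begin{proof}
By Observation~\ref{obs:cert},
\[
|\ip{Z,H}|\le\|Y\|_\infty\|H\|_{1,\Lambda}+\sum_{k\le K}\|W_k\|_{\op}\|\cP^\perp H\|_*+\|Z_K\|_\infty\|H\|_1 .
\]
Lemma~\ref{lem:terms} bounds the first two terms as required, with constant $C_2$. Since $2^{-K}n^{3/2}\le1$, Lemma~\ref{lem:terms} and Claim~\ref{claim:inj} bound the third by $\|Z\|_\infty(\|H\|_{1,\Lambda}+\|\cP^\perp H\|_*)$. Now use $\|Z\|_\infty\le\mass(Z)$ and $\theta\le1$.
\end{proof}

\subsection{Decomposition of the observed entries}

For the rest of Section~\ref{sec:proof}, assume \eqref{eq:cond} and set
\[
\theta:=p\gamma/2,\qquad \tn{H}:=\lambda\|H\|_{1,\Lambda}+\|\cP^\perp H\|_* .
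\]
Note that $\theta\ge\frac C2\tau\log n$. Let $s$ be a matrix, independent of $\delta$, whose entries are independent and equal $+1$, $-1$, $0$ with probabilities $\alpha/2$, $\alpha/2$, $1-\alpha$. We take
\[
\alpha=\frac{2p\rho}{1-\theta},\ \ \varphi(x)=|x|\ \ \text{in part (a)};\qquad
\alpha=\frac{p\rho}{1-\theta},\ \ \varphi(x)=x\ \ \text{in part (b)}.
\]
In both parts $\alpha(1-\theta)+2\theta=p$. Hence $\alpha\le1$, $\alpha\le2p$ and $\alpha\le4p\rho$.

\begin{proposition}[Decomposition of the objective]\label{prop:gap}
The model of Theorem~\ref{thm:main} can be coupled with $(\delta,s)$ so that every admissible $S$ and every $H$ satisfy
\[
f(L+H)-f(L)\ \ge\ \tn{H}+\ip{UV^T,H}+\lambda\sum_as[a](1-\delta_a)\varphi(H[a]).
\]
\end{proposition}
\begin{proof}
Call the positions of $\Omega\setminus\Gamma$ honest. We classify each position $a$ as follows.
\begin{itemize}
\item If $\delta_a=1$, then $a$ is honest.
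\item Suppose $\delta_a=0$ and $s[a]\neq0$. In part (a), $a$ is honest if $s[a]=1$ and exposed if $s[a]=-1$. In part (b), $a$ is exposed and receives the sign $-s[a]$.
\item The remaining case has probability $1-p+\theta$. In it, we use fresh randomness to make $a$ honest with probability $\theta/(1-p+\theta)$, and unobserved otherwise.
\end{itemize}
Positions are classified independently. Each is unobserved with probability $1-p$ and exposed with probability $p\rho$, so the law is correct.

An honest position changes the sum in \eqref{eq:pcp} by $|H[a]|\ge0$. An exposed position changes it by $|S[a]-H[a]|-|S[a]|$. This is at least $-|H[a]|$ in part (a), and at least $s[a]H[a]$ in part (b). It remains to add the subgradient inequality $\|L+H\|_*\ge\|L\|_*+\ip{UV^T,H}+\|\cP^\perp H\|_*$.
\end{proof}

We need three bounds on the sign matrix, which are proved in Appendix~\ref{sec:deferred}.

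\begin{claim}\label{claim:signs}
There is a constant $C_4\ge1$ such that, with probability at least $1-n^{-17}$,
\begin{enumerate}
\item $\|s\|_{\op}\le C_4\sqrt{n\alpha+\log n}$,
\item $\|\cP s\|_\infty\le C_4\big(\sqrt{\alpha\tau\log n}+\tau\log n\big)$,
\item $\mass(\cP s)\le C_4\sqrt{\tau\log n}\,\sqrt{n\alpha+\log n}$.
\end{enumerate}
\end{claim}

We now fix $c:=1/(32C_4)$. Then $\lambda\le1$ and $\lambda C_4\sqrt{n\alpha+\log n}\le1/16$.

\begin{lemma}[The two linear forms are small]\label{lem:two}
Suppose $C$ is large enough. With probability at least $1-2n^{-17}$, every $H$ satisfies $\lambda|\ip{s,H}|\le\frac18\tn{H}$. With probability at least $1-n^{-18}$, every $H$ satisfies $|\ip{UV^T,H}|\le\frac14\tn{H}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:dual}
|\ip{Z,H}|\le C_3\max\Big\{\frac{\|Z\|_\infty}{\lambda\theta},\ \frac{\mass(Z)}{\sqrt\theta}\Big\}\,\tn{H}.
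\end{equation}
First take $Z=UV^T$. Then $\mass(Z)\le\sqrt\tau$, so $\mass(Z)/\sqrt\theta\le\sqrt{2/C}$. By $\nu\le\tau$ and \eqref{eq:cond},
\[
\frac{\nu}{\lambda\theta}=\frac{2\nu\sqrt{np\rho+\log n}}{c\,p\gamma}
\le\frac2c\bigg(\sqrt{\frac{\rho n\nu^2}{p\gamma^2}}+\frac{\tau\log n}{p\gamma}\bigg)\le\frac2c\Big(\frac1{\sqrt C}+\frac1C\Big).
\]
For large $C$, the coefficient in \eqref{eq:dual} is therefore at most $1/4$.

Next, condition on a matrix $s$ that satisfies Claim~\ref{claim:signs}. Since $s$ is independent of $\delta$, we may take $Z=\lambda\cP s$. Using $\alpha\le2p$,
\[
\frac{\|Z\|_\infty}{\lambda\theta}\le\frac{2C_4(\sqrt{2p\tau\log n}+\tau\log n)}{p\gamma}\le2C_4\Big(\sqrt{\frac2C}+\frac1C\Big),
\qquad
\frac{\mass(Z)}{\sqrt\theta}\le\frac1{16}\sqrt{\frac{\tau\log n}\theta}\le\frac1{16}\sqrt{\frac2C}.
\]
For large $C$ this gives $\lambda|\ip{\cP s,H}|\le\frac1{16}\tn H$. Finally, $\lambda|\ip{\cP^\perp s,H}|\le\lambda\|s\|_{\op}\|\cP^\perp H\|_*\le\frac1{16}\tn H$.
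\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

It remains to bound the last term in Proposition~\ref{prop:gap}, which is not linear in $H$ in part (a).

\begin{fact}[Contraction principle {\cite[Theorem 4.12]{LT91}}]\label{fact:contr}
Let $T\subseteq\R^N$ be bounded, and let $\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs. Let $\varphi_1,\dots,\varphi_N:\R\to\R$ be $1$-Lipschitz with $\varphi_i(0)=0$. For every convex nondecreasing $\Phi:\R_+\to\R_+$,
\[
\E\,\Phi\Big(\frac12\sup_{x\in T}\Big|\sum_i\varepsilon_i\varphi_i(x_i)\Big|\Big)\le\E\,\Phi\Big(\sup_{x\in T}\Big|\sum_i\varepsilon_ix_i\Big|\Big).
\]
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
F:=\sup_{\tn H\le1}\lambda|\ip{s,H}|,\qquad
F':=\sup_{\tn H\le1}\lambda\Big|\sum_as[a](1-\delta_a)\varphi(H[a])\Big| .
\]
On the event $\cG$ of Claim~\ref{claim:inj} we have $\lambda\|H\|_1\le n^{3/2}\tn H$. So on $\cG$, the seminorm $\tn{\cdot}$ is a norm and $F\le n^{3/2}$.

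Condition on $\delta\in\cG$ and on the support of $s$. This fixes the set $\{\lambda H:\tn H\le1\}$, and the nonzero entries of $s$ are still independent uniform signs. Apply Fact~\ref{fact:contr} with $\varphi_a=(1-\delta_a)\varphi$ and $\Phi(x)=\max\{x-\frac18,0\}$, and then average over the conditioning. By Lemma~\ref{lem:two},
\[
\tfrac18\Pr\big[\cG\text{ and }F'>\tfrac12\big]\le\E\big[\one_\cG\Phi(F'/2)\big]\le\E\big[\one_\cG\Phi(F)\big]\le n^{3/2}\Pr\big[F>\tfrac18\big]\le2n^{-31/2}.
\]
Hence, with probability at least $1-n^{-10}$, the event $\cG$ holds, $F'\le\frac12$, and $|\ip{UV^T,H}|\le\frac14\tn H$ for all $H$. None of these events involves $S$. Proposition~\ref{prop:gap} now shows that every admissible $S$ and every $H\ne0$ satisfy
\[
f(L+H)-f(L)\ge\big(1-\tfrac14-\tfrac12\big)\tn H>0.\qedhere
\]
\end{proof}

\section{Machinery for tight norm bounds}\label{sec:machinery}

In this section we prove Lemma~\ref{lem:terms}. We first reduce the $k$-th term to $k$ independent steps, then bound a single step, and finally multiply the bounds.

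\subsection{Preliminaries}

We use two known moment inequalities. In both, $q\ge2$ is a real number, and we take the absolute constants $C_R$ and $C_B$ to be at least $1$.

\begin{fact}[Rosenthal's inequality {\cite[Theorem 4.1]{Pin94}}]\label{fact:ros}
Independent mean-zero random vectors $\xi_a$ in a Euclidean space satisfy
\[
\Big(\E\Big\|\sum_a\xi_a\Big\|^q\Big)^{1/q}\le C_R\Big[\sqrt q\,\Big(\sum_a\E\|\xi_a\|^2\Big)^{1/2}+q\,\Big(\E\max_a\|\xi_a\|^q\Big)^{1/q}\Big].
\]
\end{fact}

\begin{fact}[Bandeira and van Handel {\cite[Corollary 3.12]{BvH16}}]\label{fact:bvh}
Let $G$ be an $n\times n$ matrix with independent mean-zero entries bounded in absolute value by $\sigma_*$. Suppose that the variances in every row and in every column sum to at most $\sigma^2$. Then
\[
\Lq{\|G\|_{\op}}\le C_B\big(\sigma+\sigma_*\sqrt{q+\log n}\big).
\]
\end{fact}

The cited corollary is the tail bound $\Pr[\|G\|_{\op}\ge3\sigma+u]\le n\exp(-\Omega(u^2/\sigma_*^2))$, for symmetric matrices with symmetrically distributed entries. Fact~\ref{fact:bvh} follows by subtracting an independent copy of $G$, passing to the symmetric dilation, and integrating the tail.

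We also use the Schur test: a symmetric matrix with nonnegative entries and row sums at most $t$ has norm at most $t$ as an operator on $\ell_{q/2}$.

\subsection{From correlated walks to independent steps}

Fix $1\le k\le K$, and define $\pi$ by $(1-\pi)^k=1-\theta$. Then $\pi\ge\theta/k$. Let $\delta^{(1)},\dots,\delta^{(k)}$ be independent arrays of independent Bernoulli variables of mean $\pi$. Their entrywise maximum has the law of $\delta$, so we may assume that $\delta_a=\max_j\delta_a^{(j)}$. Put $\zeta^{(j)}_a=1-\delta^{(j)}_a/\pi$. With $\circ$ denoting the entrywise product, define
\begin{equation}\label{eq:steps}
X_0:=Z,\qquad G_j:=\zeta^{(j)}\circ X_{j-1},\qquad X_j:=\cP G_j\qquad(1\le j\le k).
\end{equation}

\begin{proposition}[Decoupling]\label{prop:dec}
For $1\le j\le k$ we have $\E[G_j\mid\delta]=W_j$, and hence $\E[X_j\mid\delta]=Z_j$.
\end{proposition}
\begin{proof}
Unrolling \eqref{eq:steps} gives
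\[
G_j=\sum_{a_1,\dots,a_j}\zeta^{(1)}_{a_1}\cdots\zeta^{(j)}_{a_j}\;Z[a_1]\,\kappa_{a_1a_2}\cdots\kappa_{a_{j-1}a_j}\;e_{a_j}.
\]
Variables at distinct positions are independent, so the conditional expectation of each product factors over the positions visited. Suppose that $a$ is visited at a nonempty set $J$ of times. Its factor is $g(\delta_a)=\E[\prod_{h\in J}\zeta_a^{(h)}\mid\delta_a]$.

If $\delta_a=0$, then every $\zeta_a^{(h)}$ equals $1$, so $g(0)=1$. Also $\E\,g(\delta_a)=0$, since the $\zeta_a^{(h)}$ are independent and have mean zero. These two conditions determine $g$, and they give $g(\delta_a)=1-\delta_a/\theta=\zeta_a$.
\end{proof}

The matrices $W_j$ do not depend on $k$. We may therefore use a different $k$, and a different coupling, for each term that we bound.

\subsection{Bounding the block value}

Bounding a maximum over rows or entries at every step would pay for the dimension $k$ times. To pay only once, we work with $\ell_q$ norms in which $q$ is the order of the moment. Let
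\[
R_q(X):=\Big(\sum_i\|e_i^TX\|_2^q\Big)^{1/q},\qquad
N_q(X):=R_q(X)+R_q(X^T)+\frac{\|X\|_q}{\sqrt\tau}.
\]
These satisfy
\begin{equation}\label{eq:compare}
\|X\|_\infty\le\|X\|_q\le n^{2/q}\|X\|_\infty,\qquad \mass(X)\le N_q(X)\le3n^{2/q}\mass(X).
\end{equation}

\begin{definition}[Block value]
A number $B$ is a \emph{valid block value} for $(q,\pi)$ if, for every fixed matrix $X$, the random matrix $X'=\cP(\zeta^{(1)}\circ X)$ satisfies
\[
\Lq{\|X'\|_q}\le B\,\|X\|_q\qquad\text{and}\qquad\Lq{N_q(X')}\le B\,N_q(X).
\]
\end{definition}

\begin{lemma}[The block value is dimension-free]\label{lem:block}
If $q\ge2$ and $\eta:=2q\tau/\pi\le1$, then $B=13C_R\sqrt\eta$ is a valid block value.
\end{lemma}
\begin{proof}
Put $t=2\tau$, and note that $t\le1$. We have $X'=\sum_a\zeta^{(1)}_aX[a]\,\cP e_a$, where $\E|\zeta_a^{(1)}|^2\le1/\pi$ and $\E|\zeta_a^{(1)}|^q\le2\pi^{1-q}$.

Let $g$ range either over the positions or over the rows. Write $X'_g$ for the corresponding entry or row of $X'$, and $w_{ga}$ for the squared norm of the same part of $\cP e_a$. Apply Fact~\ref{fact:ros} to each $X'_g$, bound the maximum by a sum, and take the $\ell_q$ norm over $g$. This gives
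\begin{equation}\label{eq:master}
\Big(\E\sum_g\|X'_g\|_2^q\Big)^{1/q}\le C_R\,(\mathrm I+\mathrm{II}),
\end{equation}
where
\[
\mathrm I=\sqrt{\frac q\pi}\,\Big(\sum_g\Big(\sum_aw_{ga}X[a]^2\Big)^{q/2}\Big)^{1/q},\qquad
\mathrm{II}=2q\,\pi^{-1+1/q}\Big(\sum_a|X[a]|^q\sum_gw_{ga}^{q/2}\Big)^{1/q}.
\]
We will use the estimate
\begin{equation}\label{eq:eta}
2q\,(t/\pi)^{1-1/q}=2q^{1/q}\eta^{1-1/q}\le4\sqrt\eta .
\end{equation}

\emph{Entries.} Here $w_{ga}=\kappa_{ga}^2$. By Fact~\ref{fact:kappa} and the Schur test, $\mathrm I\le\sqrt\eta\,\|X\|_q$. Also $\sum_g|\kappa_{ga}|^q\le t^{q-2}\cdot t$, so \eqref{eq:eta} gives $\mathrm{II}\le4\sqrt\eta\,\|X\|_q$. Therefore
\[
\Lq{\|X'\|_q}\le5C_R\sqrt\eta\,\|X\|_q .
\]

\emph{Rows.} Here $w_{ia}\le A_{ii'}$ when $a$ lies in row $i'$. Thus $\sum_aw_{ia}X[a]^2\le\sum_{i'}A_{ii'}\|e_{i'}^TX\|_2^2$, and the Schur test gives $\mathrm I\le\sqrt\eta\,R_q(X)$. Also
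\[
\sum_iw_{ia}^{q/2}\le\Big(\sum_iw_{ia}\Big)^{q/2}\le t^{q/2}\le t^{q-1}\,t^{-q/2},
\]
so \eqref{eq:eta} gives $\mathrm{II}\le4\sqrt\eta\,\|X\|_q/\sqrt\tau$. Therefore
\[
\Lq{R_q(X')}\le C_R\sqrt\eta\,\big(R_q(X)+4\|X\|_q/\sqrt\tau\big).
\]
Columns are handled in the same way. Adding the three bounds by Minkowski's inequality gives the claim for $N_q$.
\end{proof}

\subsection{Wrapping up}\label{sec:wrap}

\begin{proof}[Proof of Lemma~\ref{lem:terms}]
Fix $1\le k\le K$, use the coupling of Proposition~\ref{prop:dec} for this $k$, and set
\[
q:=\frac{20\log n}{k}\ \ge2 .
\]
Then $n^{2/q}=e^{k/10}$ and
\[
\eta=\frac{2q\tau}{\pi}\le\frac{2qk\tau}{\theta}=\frac{40\,\tau\log n}{\theta}\le\frac{40}{C_1}.
\]
Choose $C_1\ge400$ so large that Lemma~\ref{lem:block} makes $B=1/100$ a valid block value. The steps in \eqref{eq:steps} are independent, so we can apply the block value to each in turn, conditionally on the earlier ones. Together with \eqref{eq:compare}, this gives, for $0\le j\le k$,
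\begin{equation}\label{eq:chain}
\Lq{\|X_j\|_q}\le B^je^{k/10}\|Z\|_\infty,\qquad
\Lq{N_q(X_j)}\le3B^je^{k/10}\mass(Z).
\end{equation}
We bound the three quantities in the lemma in turn.

\begin{enumerate}
\item By Proposition~\ref{prop:dec} and Jensen's inequality,
\[
\Lq{\|Z_k\|_\infty}\le\Lq{\|X_k\|_q}\le B^ke^{k/10}\|Z\|_\infty .
\]

\item By \eqref{eq:entry} and Jensen's inequality, $\E|Y_k[a]|^q\le\theta^{-q}\,\E|Z_{k-1}[a]|^q\le\theta^{-q}\,\E|X_{k-1}[a]|^q$. Summing over $a$ gives
\[
\Lq{\|Y_k\|_\infty}\le B^{k-1}e^{k/10}\|Z\|_\infty/\theta .
\]
The factor here is $1/\theta$ rather than $1/\pi$. This is the entrywise bound that the $\ell_1$ penalty requires.

\item Condition on $X_{k-1}$ and write $m=\mass(X_{k-1})$. The matrix $G_k$ satisfies the hypotheses of Fact~\ref{fact:bvh} with $\sigma=m/\sqrt\pi$ and $\sigma_*=m\sqrt\tau/\pi$. We have $\pi\ge\theta/k$ and $(q+\log n)\tau\le21\tau\log n\le\theta$. So the conditional $L^q$ norm of $\|G_k\|_{\op}$ is at most $2C_Bkm/\sqrt\theta$. By Proposition~\ref{prop:dec}, Jensen's inequality, \eqref{eq:compare} and \eqref{eq:chain},
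\[
\Lq{\|W_k\|_{\op}}\le\Lq{\|G_k\|_{\op}}\le6C_B\,kB^{k-1}e^{k/10}\mass(Z)/\sqrt\theta .
\]
\end{enumerate}

By Markov's inequality, each of the three norms exceeds $e^k$ times its bound with probability at most $e^{-kq}=n^{-20}$. Since $kB^ke^{11k/10}\le2^{-k}$, the three inequalities of the lemma follow with $C_2=600C_B$. They are statements about $\delta$ alone, so we may take a union bound over $k$. The total failure probability is at most $3Kn^{-20}\le n^{-19}$.
\end{proof}

\section{Matching lower bounds}

We now prove Theorem~\ref{thm:lower}. For $I\subseteq[n]$, let $\one_I\in\R^n$ be its indicator vector.

\subsection{The first term is necessary for every estimator}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $I_1,\dots,I_r\subseteq[n]$ be disjoint sets of size $b$. Let $v_1$ have independent uniform signs in its first $n/2$ coordinates and zeros elsewhere. Let $v_2,\dots,v_r$ vanish on the first $n/2$ coordinates and equal distinct columns of a fixed Hadamard matrix of order $n/2$ on the rest. Put $L=\sum_{h=1}^r\one_{I_h}v_h^T$.

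The singular vectors of $L$ are $\one_{I_h}/\sqrt b$ and $v_h\sqrt{2/n}$. Since $2r/n\le1/b$, we get $\tau=1/b$ and $\nu^2=2/(bn)$.

The data depend on $v_1[j]$ only through the $b$ positions of $I_1\times\{j\}$. Each of these is unobserved with probability $1-p$, shows $v_1[j]$ with probability $p(1-\rho)$, and shows $-v_1[j]$ with probability $p\rho$. Let $Q_+$ and $Q_-$ be the joint laws of these $b$ observations under the two values of $v_1[j]$. Then
\[
\sum_y\sqrt{Q_+(y)Q_-(y)}=\big(1-p+p\sqrt{1-\gamma^2}\big)^b\ge(1-p\gamma^2)^b\ge n^{-1/4}.
\]
By Cauchy--Schwarz, the square of the left side is at most $2\sum_y\min\{Q_+(y),Q_-(y)\}$. So the best guess for $v_1[j]$ errs with probability
\[
\frac12\sum_y\min\{Q_+(y),Q_-(y)\}\ge\frac{1}{4\sqrt n}.
\]
These $n/2$ testing problems are independent of each other and of the remaining data. Hence no estimator succeeds with probability above $(1-\frac1{4\sqrt n})^{n/2}\le e^{-\sqrt n/8}$. The last sentence of the statement follows from $1-x\ge e^{-2x}$ for $0\le x\le\frac12$.
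\end{proof}

\subsection{The second term is necessary for principal component pursuit}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $L=\one_I\one_{I'}^T$ with $|I|=b$ and $|I'|=b'$, and put $N=bb'$. Then $\tau=1/b$ and $\|L\|_*=\sqrt N=1/\nu$. Let $d$ be the number of exposed positions in the first row. Let $\Delta$ be the number of honest positions in $I\times I'$ minus the number of exposed positions there.

Suppose that $L$ minimizes \eqref{eq:pcp} for some $\lambda\ge0$. We compare it with two other matrices.
\begin{itemize}
\item We have $f(0)-f(L)=\lambda\Delta-\sqrt N$. Hence $\lambda\Delta\ge\sqrt N$.
\item Subtract $1$ from the entries of $L$ at the $d$ exposed positions of the first row. This raises the nuclear norm by at most $\sqrt d$ and lowers the $\ell_1$ term by $\lambda d$. Hence $\lambda\sqrt d\le1$.
\end{itemize}
Together these give $\sqrt d\le\Delta/\sqrt N$, an inequality that does not involve $\lambda$. We show that it is unlikely.

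The variable $\Delta$ has mean $p\gamma N$ and variance at most $pN$. By Chebyshev's inequality, $\Delta/\sqrt N<p\gamma/\nu+10$ with probability at least $0.99$.

The hypotheses give $np\rho\ge8(p\gamma/\nu)^2\ge8(p\gamma^2/\tau)^2\ge800$. By Chebyshev's inequality again, $d\ge np\rho/2$ with probability at least $0.99$. In that case $\sqrt d\ge\max\{2p\gamma/\nu,20\}\ge p\gamma/\nu+10$.

So $\sqrt d>\Delta/\sqrt N$ with probability at least $0.98$.
\end{proof}

\appendix
\section{Deferred calculations}\label{sec:deferred}

\begin{proof}[Proof of Claim~\ref{claim:inj}]
We use the matrix Chernoff bound~\cite[Theorem 1.1]{Tro12} in the following form. Consider a sum of independent positive semidefinite operators on an $N$-dimensional space, each of norm at most $R$, whose expectation is $\theta I$. The smallest eigenvalue of the sum is below $\theta/2$ with probability at most $Ne^{-\theta/(8R)}$.

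Apply this on the range of $\cP$ to the operators $X\mapsto\delta_a\ip{\cP e_a,X}\,\cP e_a$. Here $N\le n^2$, and $R=2\tau$ by Fact~\ref{fact:kappa}. With probability at least $1-n^2e^{-25\log n}\ge1-n^{-20}$, we obtain
\[
\sum_{a\in\Lambda}X[a]^2\ge\frac\theta2\|X\|_F^2\qquad\text{for all $X$ in the range of $\cP$}.
\]
Let $\cG$ be this event. On $\cG$, take $X=\cP H=H-\cP^\perp H$ to get
\[
\|\cP H\|_F\le\sqrt{2/\theta}\,\big(\|H\|_{1,\Lambda}+\|\cP^\perp H\|_*\big).
\]
Since $\theta\ge400\log n/n$, we have $1+\sqrt{2/\theta}\le\sqrt n$. Thus $\|H\|_F\le\sqrt n\,(\|H\|_{1,\Lambda}+\|\cP^\perp H\|_*)$, and the claim follows from $\|H\|_1\le n\|H\|_F$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:signs}]
Let $q=20\log n$. Fact~\ref{fact:bvh}, with $\sigma^2=n\alpha$ and $\sigma_*=1$, gives
\[
\Lq{\|s\|_{\op}}\le C_B\big(\sqrt{n\alpha}+\sqrt{21\log n}\big).
\]
Next write $\cP s=\sum_as[a]\,\cP e_a$. By Facts~\ref{fact:kappa} and~\ref{fact:ros}, every position $a'$ and every row $i$ satisfy
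\[
\Lq{|(\cP s)[a']|}\le C_R\big(\sqrt{2q\alpha\tau}+2q\tau\big),\qquad
\Lq{\|e_i^T\cP s\|_2}\le C_R\big(\sqrt{2q\alpha n\tau}+q\sqrt{2\tau}\big).
\]
For the second bound we used that $\sum_a\|e_i^T\cP e_a\|_2^2\le n\sum_{i'}A_{ii'}\le2n\tau$, and that each summand is at most $2\tau$. Columns satisfy the same bound.

Each of these $n^2+2n+1$ random variables exceeds $e$ times its bound with probability at most $e^{-q}=n^{-20}$. A union bound proves items 1 and 2, and it bounds $\|\cP s\|_{\rc}$ as item 3 requires. Finally, since $n\tau\ge1$, the bound on the entries gives
\[
\frac{\|\cP s\|_\infty}{\sqrt\tau}=O\big(\sqrt{\alpha\log n}+\sqrt\tau\log n\big)=O\big(\sqrt{\tau\log n}\,\sqrt{n\alpha+\log n}\big).
\]
This completes item 3.
\end{proof}

\end{document}
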